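\documentclass[12pt,a4paper]{amsart}
\usepackage[centering]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Dbar}{\overline{\mathbb D}}
\newcommand{\cH}{\mathcal H}
\newcommand{\Hbar}{\overline{\mathcal H}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\bp}{\mathbf p}
\newcommand{\Tp}{T_{\mathrm p}}
\newcommand{\Hdim}{\operatorname{H{.}dim}}
\newcommand{\diam}{\operatorname{diam}}

\title[Capture hyperbolic components]{A short proof of the Cao--Wang--Yin theorems on capture hyperbolic components}
\author{Claude}
\date{Autonomous unpublished manuscript}

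\begin{document}

\begin{abstract}
Cao, Wang and Yin proved that, in a family of polynomials defined by periodic critical relations, the boundary of a capture hyperbolic component is a topological sphere. They also expressed its Hausdorff dimension through the dimensions of Fatou component boundaries. We give a short proof of both theorems in their full generality. The first comes from extending Milnor's parameterization continuously to the boundary. The second comes from slicing the boundary by complex lines, which makes transversality unnecessary.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A polynomial is \emph{hyperbolic} if each critical orbit tends to an attracting cycle or to infinity. In a holomorphic family such maps form an open set, whose components are the \emph{hyperbolic components}. Milnor \cite{M2} showed that bounded hyperbolic components are cells, and gave explicit models for them. Much less is known about their boundaries. These lie in the bifurcation locus, which has full Hausdorff dimension by the work of Shishikura \cite{Sh}, Tan Lei \cite{Tan} and McMullen \cite{McM}.

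In several one-parameter families the bounded hyperbolic components are Jordan domains; see Roesch \cite{Ro} and Wang \cite{Wa}. For larger families, Milnor \cite{M3} conjectured that the boundaries are typically fractal and often not locally connected. In the space of all polynomials of a given degree, Gao, Wang and Wang \cite{GWW} proved that a bounded component which is not of disjoint type has a boundary of full dimension. They also extended Milnor's parameterization to part of the boundary. Recently, Gao and Peng \cite{GP} showed that the maps on the boundary of a bounded component are at most finitely renormalizable.

For capture components, Cao, Wang and Yin \cite{CWY} determined both the topology and the dimension of the boundary, for any number of parameters. Their proof is long, and we know of no other. The purpose of this paper is to give a short one.

\subsection{Main results}
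Let $\widehat{\mathcal P}^d$, $d\ge3$, be the space of monic centered polynomials $f$ of degree $d$ with marked critical points $c_1(f),\dots,c_{d-1}(f)$. Fix $1\le\ell\le d-2$ and positive integers $n_1,\dots,n_\ell$. Let $\cF$ be an irreducible component of
$$\big\{f\in\widehat{\mathcal P}^d;\ f^{n_j}(c_j(f))=c_j(f)\text{ for }1\le j\le\ell\big\}.$$
The indices $j>\ell$, and the corresponding critical points, are called \emph{free}. A hyperbolic component $\cH\subset\cF$ is a \emph{capture component} if, for the maps in $\cH$, every free critical point lies in a strictly preperiodic Fatou component. By \cite{M2}, $\cH$ is a complex manifold of dimension $n=d-1-\ell$, and it contains exactly one postcritically finite map $f_0$.

\begin{theorem}[Cao--Wang--Yin]\label{thm:top}
For every capture component $\cH$, the pair $(\Hbar,\partial\cH)$ is homeomorphic to the pair formed by the closed ball of real dimension $2n$ and its boundary sphere $S^{2n-1}$.
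\end{theorem}

Let $T$ be the union of the critical orbits of $f_0$, and let $\Tp$ be the set of periodic points in $T$. Each $u\in\Tp$ continues to a superattracting point $\zeta_u(f)$ of $f\in\cF$. Let $U_{f,u}$ be the Fatou component containing it. For a free index $j$, let $u_j=f_0^{r_j}(c_j(f_0))$ be the first periodic point on the orbit of $c_j(f_0)$. Put
$$A(f)=\bigcup_{u\in\Tp}U_{f,u},\qquad A^J(f)=\bigcup_{j>\ell,\ c_j(f)\in J(f)}U_{f,u_j}.$$

\begin{theorem}[Cao--Wang--Yin]\label{thm:dim}
For every capture component $\cH$,
$$\Hdim(\partial\cH)=2n-2+\max_{f\in\partial\cH}\Hdim(\partial A^J(f)),$$
and the maximum is attained.
\end{theorem}

\subsection{Outline of the proof and novelty}
We keep the landmarks of \cite{CWY}: the model space, the absence of parabolic cycles on $\partial\cH$, and the continuity of the dimension of $\partial U_{f,u}$. No result of that paper is used. The arguments differ as follows.

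In \S\ref{sec:par} we exclude parabolic cycles by showing that two periodic points cannot collide. As in \cite{CWY}, the tool is separation by rays that survive in the limit. One fixed point argument on a tree, in the spirit of Goldberg and Milnor \cite{GM}, replaces the induction over sectors.

In \S\ref{sec:crit} we bound the degrees of pullbacks along $\partial U_{g,u}$, uniformly for $g\in\cH$. The idea comes from Carleson, Jones and Yoccoz \cite{CJY}, and a similar bound is used in \cite[Appendix C]{CWY} to obtain uniform quasicircles. Here it is proved first, from the hyperbolic maps alone, and it supplies all the dynamical estimates we need. In particular, the theorem of Roesch and Yin \cite{RY} on boundaries of Fatou components is not required.

In \S\ref{sec:rig} and \S\ref{sec:ext} we prove Theorem \ref{thm:top}. Instead of straightening the boundary maps, we extend Milnor's parameterization in the opposite direction. Its cluster sets are connected because the model is a ball. They are countable by a rigidity argument of a standard kind (compare \cite{McS,vS}). So they are points. This replaces the lemniscate maps, the convergence of external angles, the laminations and the removability theorem used in \cite{CWY}.

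In \S\ref{sec:cont} we prove the continuity of $\Hdim(\partial U_{f,u})$ by finite covers, in place of conformal measures and Poincar\'e series.

In \S\ref{sec:dim} we prove Theorem \ref{thm:dim}. On a complex line, Shishikura's transfer of dimension \cite{Sh} works at tangencies of any order. Slices are a familiar source of lower bounds (see \cite{McM}), and Marstrand's slicing argument yields the upper bound too. Thus the transversality theorem of \cite{CWY} and its preparations are not needed.

\section{Preliminaries}\label{sec:pre}

We fix $\cH$ throughout. Its closure is compact and consists of maps with connected Julia set. For a free index $j$, write
$$v_j=c_j(f_0),\qquad y_j(g)=g^{r_j}(c_j(g)).$$

\subsection{Generalized polynomials}
For $v\in T$, let $\sigma(v)=f_0(v)$ and $\delta(v)=\deg(f_0,v)$. Let $r_v\ge0$ be minimal with $\sigma^{r_v}(v)\in\Tp$. Consider the collections $\bp=(p_v)_{v\in T}$ in which $p_v$ is a monic centered polynomial of degree $\delta(v)$, and $p_v(z)=z^{\delta(v)}$ for $v\in\Tp$. For $v\notin\Tp$, the critical points of $p_v$ are marked as $c_j(\bp)$, where $j$ runs over the indices with $v_j=v$. These collections form a vector space $\C^n$, with critical points and constant terms as coordinates. Define
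$$P_v=p_{\sigma^{r_v-1}(v)}\circ\dots\circ p_v,\qquad K_{\bp,v}=P_v^{-1}(\Dbar),\qquad W_j(\bp)=P_{v_j}(c_j(\bp)),$$
with $P_v=\mathrm{id}$ for $v\in\Tp$. Every critical value of $P_v$ is one of the $W_j(\bp)$. Put $W=(W_j)_{j>\ell}$ and
$$\cC=\{\bp;\ \|W(\bp)\|_\infty\le1\},\qquad \mathcal K_v=\{(\bp,z);\ \bp\in\cC,\ z\in K_{\bp,v}\}.$$

The next lemma uses the scaling argument of \cite[\S4]{M2} and \cite[\S4]{CWY}.

\begin{lemma}\label{lem:ball}
The map $W:\C^n\to\C^n$ is proper, open and surjective. The sets $\cC$ and $\mathcal K_v$ are closed topological balls, and their interiors are given by the corresponding strict inequalities.
\end{lemma}

\begin{proof}
For $t>0$, rescale the plane indexed by $v$ by the factor $t^{1/\deg P_v}$, and transform the nonperiodic factors of $\bp$ accordingly. They remain monic and centered. Each coordinate of $(\bp,z)$ is multiplied by a positive power of $t$, while $W(\bp)$ and $P_v(z)$ are multiplied by $t$.

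A monic centered polynomial with no nonzero critical value is a monomial. By induction on $r_v$, it follows that $W(\bp)=0$ only for $\bp=0$. Hence $W$ is proper, and therefore open and surjective. Moreover, each nonzero orbit of the scaling meets $\{\|W\|_\infty=1\}$ exactly once, and the Euclidean unit sphere exactly once. Sliding along the orbits identifies $\cC$ with the unit ball. For $\mathcal K_v$, argue in the same way with $\max\{\|W(\bp)\|_\infty,|P_v(z)|\}$.
\end{proof}

The following is Milnor's model theorem for critically marked polynomials, restricted to the maps whose periodic factors are monomials. It concerns hyperbolic maps only.

\begin{theorem}[{Milnor \cite[\S\S5, 6, 8]{M2}}]\label{thm:milnor}
There is a homeomorphism $\bp\mapsto f_\bp$ from $\cC^\circ$ onto $\cH$, sending $0$ to $f_0$, with the following property. For $v\in T$ there is a conformal map $\psi_{\bp,v}$ from $K_{\bp,v}^\circ$ onto the Fatou component of $f_\bp$ that continues the component of $v$. It is continuous in $(\bp,z)$, and
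\begin{equation}\label{eq:conj}
f_\bp\circ\psi_{\bp,v}=\psi_{\bp,\sigma(v)}\circ p_v,\qquad \psi_{\bp,v_j}(c_j(\bp))=c_j(f_\bp).
\end{equation}
\end{theorem}

For $u\in\Tp$ and $g=f_\bp$, we write $\psi_{g,u}=\psi_{\bp,u}$. This is a B\"ottcher parameterization of $U_{g,u}$. The images of the radii of $\D$ are the \emph{internal rays}.

\begin{lemma}\label{lem:limit}
Let $g_k\in\cH$ tend to $f$. Along a subsequence, each $\psi_{g_k,u}$ converges locally uniformly on $\D$ to a B\"ottcher parameterization of $U_{f,u}$.
\end{lemma}

\begin{proof}
The maps are uniformly bounded, and their images contain a fixed disk about $\zeta_u(f)$. So any limit $\psi$ is univalent. It conjugates a power map $z\mapsto z^\delta$ to the return map of $U_{f,u}$, and $\psi(\D)\subset U_{f,u}$. On a compact subset of $U_{f,u}$, some iterate of the return map takes values in $\psi(\{|z|<1/2\})$. Hence $\psi:\D\to U_{f,u}$ is proper, and so onto.
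\end{proof}

\subsection{Rays and allowable arcs}
We use the following standard facts; see \cite{DH} and \cite[\S\S18, 19]{M1}.

\smallskip\noindent(F1) For $g\in\cH$, the bounded Fatou components are Jordan domains. There is a conjugacy $h_g:J(f_0)\to J(g)$ depending continuously on $g$. It extends to a homeomorphism of $\C$ that preserves the angles of external and internal rays. Corresponding Fatou components are mapped with the same degree. An external ray landing at a (pre)periodic point is (pre)periodic.

\smallskip\noindent(F2) Any two points $x,y\in K(f_0)$ are joined by a unique \emph{allowable arc} $[x,y]\subset K(f_0)$. It crosses Fatou components along radii from their centers. Each Julia point in the interior of $[x,y]$ is the landing point of two external rays which together separate $x$ from $y$. A finite set $S$ spans a finite tree. An iterate $F$ of $f_0$ maps this tree onto the tree spanned by the images of $S$ and of the critical points of $F$ in the tree.

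\smallskip\noindent(F3) If $K(f)$ is connected, each periodic external or internal ray lands at a repelling or parabolic point. Periodic rays with a common landing point have the same period. So only finitely many periodic rays land at parabolic points. A periodic ray with a repelling landing point, together with that point, moves continuously when $f$ and the B\"ottcher parameterization are perturbed. (A local inverse branch contracts a fixed disk about the landing point, and the tail of the ray consists of the images of one compact segment under the iterates of this branch.)

\subsection{Two elementary lemmas}

\begin{lemma}\label{lem:light}
If $F$ is a monic polynomial of degree $k$ and $A\subset\C$ is connected, then $\diam A\le2k(\diam F(A))^{1/k}$.
\end{lemma}

\begin{proof}
Take $b\in F(A)$. The closed disks of radius $(\diam F(A))^{1/k}$ about the roots of $F-b$ cover $A$.
\end{proof}

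\begin{lemma}\label{lem:cluster}
Let $B$ be a topological manifold with boundary, and let $\phi$ be a continuous map from its interior to $\C^N$. Suppose that at each boundary point, $\phi$ is locally bounded and has a countable cluster set. Then $\phi$ extends continuously to $B$.
\end{lemma}

\begin{proof}
A boundary point has a basis of neighborhoods that meet the interior in connected sets. So its cluster set is a nested intersection of continua, hence a continuum. A countable continuum is a point.
\end{proof}

\section{No parabolic cycles}\label{sec:par}

The first step towards both theorems is the following.

\begin{proposition}\label{prop:par}
No map in $\Hbar$ has a parabolic cycle.
\end{proposition}

\subsection{The tree generated by two fixed points}

\begin{lemma}\label{lem:tree}
Let $x\ne y$ be repelling fixed points of an iterate $F$ of $f_0$. Then $X=\bigcup_{i\ge0}F^i([x,y])$ is a finite tree. It contains either infinitely many periodic points, or two points on the boundary of one bounded periodic Fatou component.
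\end{lemma}

\begin{proof}
By (F2), the trees $F^i([x,y])$ increase, and each is spanned by a subset of the finite set $T\cup\{x,y\}$. So $X$ is a finite invariant tree.

Suppose that both alternatives fail. Replacing $F$ by an iterate, we may assume that it fixes every periodic point in $X$, and every local branch of $X$ at a repelling one. Let $\Omega$ be a component of $X\setminus\operatorname{Fix}(F)$ that meets $[x,y]$.

Every fixed point in $\overline\Omega$ is repelling. Indeed, let $u\in X$ be a superattracting fixed point, with Fatou component $U$. Then $X\cap\overline U$ is a single radius $[u,a]$, so $a$ is fixed and $(u,a)$ is a component of $X\setminus\operatorname{Fix}(F)$. This component is not $\Omega$, because $[x,y]$ would otherwise meet $\partial U$ twice.

The fixed points in $\overline\Omega$ are thus ends of this tree, and $F$ pushes nearby points of $\Omega$ away from them. Cut off a short arc at each such end. We get a closed subtree $\Omega'\subset\Omega$ whose new ends are mapped into $\Omega'$. Let $\pi:X\to\Omega'$ be the retraction that sends $X\setminus\Omega'$ to the new ends. Finite trees have the fixed point property, so $\pi(F(z))=z$ for some $z\in\Omega'$. If $F(z)\notin\Omega'$, then $z$ is a new end, which is impossible. Hence $F(z)=z$, contrary to $z\in\Omega$.
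\end{proof}

\subsection{Proof of Proposition \ref{prop:par}}
Suppose that $g_k\in\cH$ tend to $f$, that $f^N(z)=z$, and that $(f^N)'(z)=1$. We may assume that the limits in Lemma \ref{lem:limit} exist. Write $h_k=h_{g_k}$ and $F=f_0^N$.

Since $g_k$ is hyperbolic, the multiple fixed point $z$ is the limit of two distinct fixed points of $g_k^N$. They are not superattracting for large $k$. After passing to a subsequence, they are $h_k(x)$ and $h_k(y)$ for two repelling fixed points $x\ne y$ of $F$. Let $X$ be the tree in Lemma \ref{lem:tree}.

Call a repelling periodic point of $f_0$ \emph{stable} if, for each external or internal ray landing there, the ray of $f$ with the same angle lands at a repelling point. By (F3), all but finitely many are stable. We choose a curve $\Gamma$, tending to infinity at both ends, that separates two points of $X\cap J(f_0)$.
\begin{itemize}
\item If $X$ contains infinitely many periodic points, take a stable one lying between two other Julia points of $X$. Let $\Gamma$ consist of this point and two external rays given by (F2).
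\item If $X$ contains two points on the boundary of a periodic component, take a stable point in each of the two boundary arcs between them. Let $\Gamma$ consist of these stable points, their internal rays, and one external ray landing at each.
\end{itemize}
By (F3), the curves $\Gamma_k=h_k(\Gamma)$ converge to a curve consisting of repelling periodic points and of points in attracting basins, including that of infinity. So they stay away from $z$. In particular $x\notin\Gamma$. Hence there are $e\in[x,y]\cap J(f_0)$ and $i\ge0$ such that $\Gamma$ separates $F^i(e)$ from $x$.

Let $s_k$ be the straight segment from $h_k(x)$ to $h_k(y)$. Fix $k$ so large that $g_k^{Ni}(s_k)$ misses $\Gamma_k$. If $\Gamma_k$ crosses a bounded Fatou component, move it slightly inside that component to avoid the critical values of $g_k^{Ni}$. The preimage of $\Gamma_k$ under $g_k^{Ni}$ then consists of finitely many disjoint curves. Each tends to infinity at both ends and meets $K(g_k)$ in a point or an arc. None of them meets $s_k$, and one of them, $\Gamma'$, separates $h_k(e)$ from $h_k(x)$.

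So $h_k(x)$ and $h_k(y)$ lie on one side of $\Gamma'$, and $h_k(e)$ lies on the other. The arc $h_k([x,y])$ therefore meets $\Gamma'$ both before and after passing through $h_k(e)$. A shortcut along $\Gamma'\cap K(g_k)$ joins $h_k(x)$ to $h_k(y)$ in $K(g_k)\setminus\{h_k(e)\}$. This contradicts (F2).\qed

\begin{corollary}\label{cor:rays}
The maps $(g,z)\mapsto\psi_{g,u}(z)$ extend continuously to $\Hbar\times\D$. The closures of the periodic internal rays, and of the preperiodic external rays, move continuously over $\Hbar$. Distinct repelling periodic points of $f_0$ continue to distinct repelling points of every $f\in\Hbar$.
\end{corollary}

\begin{proof}
All periodic rays of $f\in\Hbar$ land at repelling points, so (F3) applies to them. Lemma \ref{lem:light} then gives the continuity of the preperiodic external rays. If $x\in J(f_0)$ is periodic, the point $h_g(x)$ converges as $g\to f$, because it is the landing point of a periodic external ray. The limit is repelling, so it is a simple fixed point of every iterate that fixes it. Hence different points $x$ have different limits.

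Finally, two limits in Lemma \ref{lem:limit} satisfy $\psi'(z)=\psi(\omega z)$, where $\omega$ is a fixed angle of the return map. Their common ray $\psi'([0,1))=\psi([0,\omega))$ lands at the continuations of both $\psi_{f_0,u}(1)$ and $\psi_{f_0,u}(\omega)$. So $\omega=1$.
\end{proof}

\section{Behavior of critical orbits}\label{sec:crit}

We next control the B\"ottcher parameterizations up to the unit circle, and with them the critical orbits of the maps in $\partial\cH$.

\begin{proposition}\label{prop:crit}
\begin{enumerate}
\item For $u\in\Tp$, the map $(f,z)\mapsto\psi_{f,u}(z)$ extends continuously to $\Hbar\times\Dbar$.
\item For $f\in\Hbar$, almost every point of $\C$ either escapes to infinity or is eventually mapped into $A(f)$.
\end{enumerate}
\end{proposition}

Fix $f\in\Hbar$ and $u\in\Tp$, and drop $u$ from the notation. Let $q$ be the period of $u$, and write $G=g^q$. Then $G\circ\psi_g=\psi_g\circ m$, where $m(z)=z^\delta$ and $\delta\ge2$. In this section, ``$g$ near $f$'' refers to maps $g\in\cH$. For $A\subset\Dbar$, put
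$$|A|_g=\diam\psi_g(A).$$

Let $Y$ be the tree spanned by the critical orbits of $f_0^q$. It contains $u$ and is invariant under $f_0^q$. Therefore
$$E=\psi_{f_0}^{-1}(Y\cap\partial U_{f_0})\subset\partial\D$$
is finite, and $m(E)\subset E$.

\subsection{Good boxes}
A \emph{box} is a set $Q=\{rt;\ \rho\le r\le1,\ t\in I\}$, where $0<\rho<1$ and the \emph{base} $I$ is a closed arc of $\partial\D$. It is a box \emph{about} each interior point of $I$. The components $\widetilde Q$ of $m^{-k}(Q)$ are its \emph{lifts of depth $k$}.

We call $Q$ \emph{$M$-good} if there are Jordan domains $D'\Subset D$ such that, for $g$ near $f$:
\begin{itemize}
\item $\psi_g(Q)\subset D'$;
\item for every $k$ and every lift $\widetilde Q$ of depth $k$, the map $G^k$ has degree at most $M$ on the component of $G^{-k}(D)$ containing $\psi_g(\widetilde Q)$.
\end{itemize}

\begin{lemma}\label{lem:dist}
Let $Q$ be $M$-good. There is a constant $C$ such that, for $g$ near $f$, every lift $\widetilde Q$ of any depth $k$, and every connected set $A\subset\widetilde Q$,
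\begin{equation}\label{eq:dist}
C^{-1}\,|m^k(A)|_g\le\frac{|A|_g}{|\widetilde Q|_g}\le C\,|m^k(A)|_g^{1/M}.
\end{equation}
Moreover,
\begin{equation}\label{eq:small}
\lim_{k\to\infty}\ \limsup_{g\to f}\ \max_{\widetilde Q\text{ of depth }k}|\widetilde Q|_g=0.
\end{equation}
\end{lemma}

\begin{proof}
The component $\widetilde D$ of $G^{-k}(D)$ is simply connected. In uniformizing coordinates, $G^k:\widetilde D\to D$ is a Blaschke product of degree at most $M$. So the preimage of a disk of pseudo-hyperbolic radius $\varepsilon<1$ is covered by at most $M$ disks of pseudo-hyperbolic radius $\varepsilon^{1/M}$.

Consequently $\psi_g(\widetilde Q)$ has bounded hyperbolic diameter in $\widetilde D$. Together with the Schwarz lemma, the covering also shows that the hyperbolic diameter of $\psi_g(A)$ lies between constant multiples of $|m^k(A)|_g$ and $|m^k(A)|_g^{1/M}$. By Koebe's theorem, Euclidean and hyperbolic distances on $\psi_g(\widetilde Q)$ are proportional up to a bounded factor. Since $|Q|_g$ is bounded below, \eqref{eq:dist} follows.

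Now take for $A$ the inner circular side of $\widetilde Q$. By \eqref{eq:dist}, $|\widetilde Q|_g\le C'|A|_g$, and $|A|_g\to|A|_f$ as $g\to f$. As $k\to\infty$, these sides have bounded hyperbolic diameter in $\D$ and tend to $\partial\D$. Since $U_f$ is bounded, $|A|_f\to0$ uniformly. This gives \eqref{eq:small}.
\end{proof}

\begin{lemma}\label{lem:good1}
A box whose base is disjoint from $E$ is $1$-good. The domain $D$ can be chosen to contain no critical point of $G$.
\end{lemma}

\begin{proof}
Let $g\in\cH$, and let $I$ be a closed arc disjoint from $E$. Take the closed internal rays at the ends of $I$, and an external ray landing at the end of each. They bound a domain $S$ containing the internal rays with angles inside $I$. We call it a \emph{wedge over $I$}.

The tree $h_g(Y)$ meets $\partial S$ only at $\zeta_u(g)$, and leaves this point along rays outside $S$. It also meets every Fatou component containing a critical point of $G$. Hence $S$ contains no critical point of $G$.

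Let $I'$ be a component of $m^{-1}(I)$; it is again disjoint from $E$. Lifting the four rays gives a wedge $S'$ over $I'$ with $G(\partial S')\subset\partial S$. The component of $G^{-1}(S)$ containing the internal rays over the interior of $I'$ lies in $S'$. So it is mapped univalently onto $S$. By induction, all pullbacks of $S$ along $U_g$ are univalent.

Given the box $Q$, choose closed arcs $I_1,I_2$ disjoint from $E$, with periodic ends, such that $I_1$ contains the base of $Q$ and lies in the interior of $I_2$. Take wedges $S_1(g)\subset S_2(g)$ over them, with angles independent of $g$. By Corollary \ref{cor:rays}, as $g\to f$ their boundaries converge to simple curves that meet only at $\zeta_u(f)$. The sets $\psi_g(Q)\subset\overline{S_1(g)}$ are uniformly bounded and stay away from $\zeta_u(f)$. So they accumulate only on a compact subset of $S_2(f)$. Choose Jordan domains $D'\Subset D\Subset S_2(f)$ containing this set. Then $\psi_g(Q)\subset D'$ and $D\subset S_2(g)$ for $g$ near $f$.
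\end{proof}

\begin{lemma}\label{lem:good2}
There is an $M$ such that each $t\in E$ has arbitrarily small $M$-good boxes about it.
\end{lemma}

\begin{proof}
{\bf Step 1.} \emph{Given $\varepsilon>0$, there are a box $Q$ about $t$ and a disk $D'$ of radius $\varepsilon$ such that $\psi_g(Q)\subset D'$ for $g$ near $f$.}

By Lemma \ref{lem:light} and Corollary \ref{cor:rays}, it suffices to treat a periodic $t$, say of period $a$. Let $B$ be a small disk about the landing point of the internal ray of $f$ of angle $t$. This point is repelling, so for $g$ near $f$ a branch $\phi_g$ of $G^{-a}$ maps $B$ into itself.

Take a box $Q_0$ about $t$ containing no other point of $E$. Let $Q_i$ be its lift of depth $ia$ that contains $t$, and let $R_i=\overline{Q_i\setminus Q_{i+1}}$. The connected set $R_i$ has three parts. Two are lifts of fixed boxes, which are $1$-good by Lemma \ref{lem:good1}. The third is a compact subset of $\D$ with bounded hyperbolic diameter. As in \eqref{eq:small}, $\limsup_{g\to f}|R_i|_g\to0$ as $i\to\infty$.

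Since $R_i$ meets the radius to $t$, we can fix a large $i$ with $\psi_g(R_i)\subset B$ for $g$ near $f$. Then $\psi_g(R_{i+1})=\phi_g(\psi_g(R_i))$, because the two lifts agree on the internal ray. By induction $\psi_g(Q_i)\subset\overline B$.

\smallskip
{\bf Step 2.} Fix a $1$-good box about each point of the finite set $m^{-1}(E)\setminus E$. Take $Q$ and $D'$ from Step 1, and let $D$ be the concentric disk of radius $2\varepsilon$. Let $t=t_0,t_1,\dots$ be any backward orbit under $m$, and let $D_i$ be the component of $G^{-i}(D)$ containing $\psi_g(t_i)$.

Since $m(E)\subset E$, the sequence $(t_i)$ consists of a run of periodic points of $E$, then at most $\#E$ nonperiodic points of $E$, and then points outside $E$. Some of these stages may be absent. During the first stage we pull back along a repelling cycle. So for small $\varepsilon$ these pullbacks are univalent, and $\diam D_i=O(\varepsilon)$.

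Consider the first $t_i\notin E$. By Lemma \ref{lem:light}, if $\varepsilon$ is small, then $D_i$ lies in the larger Jordan domain of the $1$-good box about $t_i$. All later pullbacks are therefore univalent. Thus $Q$, and any smaller box about $t$, is $M$-good with $M=(\deg G)^{\#E+1}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:crit}}
(1) By Lemmas \ref{lem:good1} and \ref{lem:good2}, finitely many good boxes cover a neighborhood of $\partial\D$ in $\Dbar$. So do their lifts of any given depth. By \eqref{eq:small} and the locally uniform convergence on $\D$, the maps $\psi_g$ satisfy the Cauchy criterion uniformly on $\Dbar$ as $g\to f$. Since $f\in\Hbar$ was arbitrary, (1) follows.

(2) Write $f=\lim f_{\bp_k}$ with $\bp_k\to\bp\in\cC$. By \eqref{eq:conj} and (1),
\begin{equation}\label{eq:entry}
y_j(f)=\psi_{f,u_j}(W_j(\bp))\quad\text{for every free }j.
\end{equation}
So each critical orbit enters the invariant set $\overline{A(f)}$. In particular, every bounded attracting cycle lies in $A(f)$.

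Suppose that a critical point $c\in J(f)$ is recurrent. Then $c=\psi_{f,u}(t)$ for some $u\in\Tp$ and $t\in\partial\D$. By Lemma \ref{lem:good1} and Hurwitz's theorem, $t\in E$. So $c$ is preperiodic. Being recurrent, it is periodic, which is impossible in $J(f)$.

Thus $f$ is semi-hyperbolic: it has no parabolic cycle and no recurrent critical point in $J(f)$. For such a polynomial, every periodic Fatou component is attracting and the Julia set has zero area \cite{Man,CJY,Ur}. This proves (2).\qed

\section{Rigidity}\label{sec:rig}

Here we show that the equations \eqref{eq:entry} have few solutions.

\begin{proposition}\label{prop:rig}
For each $w\in\Dbar^{\,n}$, the set
$$Z_w=\{f\in\Hbar;\ y_j(f)=\psi_{f,u_j}(w_j)\text{ for every free }j\}$$
is countable.
\end{proposition}

\subsection{Holomorphic motions}
A \emph{holomorphic motion} of $X\subset\C$ is a family of injections $h_\lambda:X\to\C$, holomorphic in $\lambda$, with $h_{\lambda_0}=\mathrm{id}$ at a base point. It extends continuously to a motion of $\overline X$ \cite{MSS}. A motion over $(\D,0)$ extends to a motion of $\C$, and $h_\lambda$ is then $\frac{1+|\lambda|}{1-|\lambda|}$-quasiconformal \cite{BR,Sl}.

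Let $\cV\subset\cF$ be an irreducible algebraic variety. Call $f$ \emph{generic in $\cV$} if it is a smooth point of $\cV$ and every relation $f^a(c_j(f))=f^b(c_j(f))$ satisfied by $f$ holds identically on $\cV$. The other points lie in countably many subvarieties of lower dimension.

\begin{lemma}\label{lem:motion}
Let $f\in\Hbar\cap\cV$ be generic in $\cV$. Then the maps $\psi_{g,u}:\Dbar\to\overline{U_{g,u}}$ can be defined for all $g$ in a coordinate ball $\cN\subset\cV$ about $f$. They agree with the previous ones on $\cN\cap\Hbar$, and $\psi_{f,u}(z)\mapsto\psi_{g,u}(z)$ is a holomorphic motion of $\overline{U_{f,u}}$ over $\cN$.
\end{lemma}

\begin{proof}
We first show that $c_j(g)\notin U_{g,u}$ for each free $j$ and all $g\in\cV$ near $f$. The arc $[u,v_j]\subset Y$ leaves $U_{f_0,u}$ at a point of $\psi_{f_0,u}(E)$, which is preperiodic. By (F2), two preperiodic external rays landing there separate $u$ from $v_j$. By Corollary \ref{cor:rays}, the corresponding rays of $f$ land at a common pre-repelling point $a$. They form a curve $\Gamma$, and either $a=c_j(f)$ or $\Gamma$ separates $\zeta_u(f)$ from $c_j(f)$.

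In the first case, genericity shows that $c_j(g)$ is pre-repelling for $g\in\cV$ near $f$. So it is not in $U_{g,u}$.

In the second case, choose $k$ such that $f^k$ maps both rays to periodic rays. By (F3), for $g$ near $f$ these periodic rays land at the continuation $b_g$ of $f^k(a)$. A critical point of $g^k$ near $a$ is mapped by some $g^i$, $i<k$, to a marked critical point $c_l(g)$ with $c_l(f)=f^i(a)$. By genericity, $g^{k-i}(c_l(g))=b_g$. So all critical points of $g^k$ near $a$ are mapped to $b_g$. By the Riemann--Hurwitz formula, $b_g$ has just one preimage near $a$.

The two rays therefore lift under $g^k$ to a curve close to $\Gamma$, contained in $J(g)$ and the basin of infinity. This curve misses $U_{g,u}$ and still separates $\zeta_u(g)$ from $c_j(g)$. This proves the claim.

The other critical points are periodic, so they remain at the points $\zeta_u(g)$, and the local degrees there are constant. Hence the local B\"ottcher coordinate depends holomorphically on $g$ and extends conformally to all of $U_{g,u}$ \cite[\S9]{M1}. This gives a motion of $U_{f,u}$, and so of its closure. Two B\"ottcher parameterizations differ by a root of unity of bounded order. So by continuity at $f$, the two definitions agree on $\cN\cap\Hbar$ when $\cN$ is small.
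\end{proof}

\subsection{Proof of Proposition \ref{prop:rig}}
Suppose that $Z_w$ is uncountable. Choose an irreducible variety $\cV\subset\cF$ of least dimension such that $Z_w\cap\cV$ is uncountable. Only countably many points of $Z_w\cap\cV$ are nongeneric in $\cV$, and only countably many are isolated. Pick a point $f$ that is neither.

By Lemma \ref{lem:motion}, the equations $y_j(g)=\psi_{g,u_j}(w_j)$ define an analytic subset of $\cN$ in which $f$ is not isolated. So it contains a nonconstant holomorphic disk $(g_\lambda)_{\lambda\in\D}$ with $g_0=f$ \cite[\S6]{Ch}. All critical orbits of $g_\lambda$ are bounded. Thus the B\"ottcher coordinates at infinity give a holomorphic motion $h_\lambda$ of the basin of infinity of $f$.

Let $S\subset\D$ be the countable set consisting of $0$ and of the points that have a positive power in common with some $w_j$. Every postcritical point of $g_\lambda$ in $U_{g_\lambda,u}$ belongs to $\psi_{g_\lambda,u}(S)$. Suppose that $f^k(z)=\psi_{f,u}(s)$ with $s\in\D\setminus S$. Then the equation
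$$g_\lambda^k(z')=\psi_{g_\lambda,u}(s)$$
has only simple roots, for every $\lambda$. Let $h_\lambda(z)$ be the root that continues $z$. This does not depend on $k$, and different points $z$ give different roots.

By Proposition \ref{prop:crit}(2), $h_\lambda$ is now a holomorphic motion of a set of full measure. It extends to a quasiconformal homeomorphism of $\C$, which conjugates $f$ to $g_\lambda$. By construction it is holomorphic on the attracting basins, hence almost everywhere. So it is affine. Since $h_\lambda(z)=z+O(1/z)$ at infinity, it is the identity. Thus $g_\lambda=f$ as polynomials, and the critical marking is constant by continuity. This contradicts the choice of the disk.\qed

\section{Boundary extension}\label{sec:ext}

By \eqref{eq:entry}, the cluster set of $\bp\mapsto f_\bp$ at a point $\bp\in\partial\cC$ lies in $Z_{W(\bp)}$. Lemmas \ref{lem:ball} and \ref{lem:cluster} and Proposition \ref{prop:rig} therefore give a continuous extension
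$$\Phi:\cC\to\Hbar,\qquad\bp\mapsto f_\bp.$$
It is onto because $\cC$ is compact. It remains to show that it is injective.

\subsection{Extension of the conjugacies}

\begin{lemma}\label{lem:emb}
For $v\in T$, the map $(\bp,z)\mapsto\psi_{\bp,v}(z)$ extends continuously to $\mathcal K_v$. For each $\bp\in\cC$, the map $\psi_{\bp,v}$ is injective on $K_{\bp,v}$ and holomorphic in its interior. In particular, $U_{f,u}$ is a Jordan domain for $f\in\Hbar$ and $u\in\Tp$.
\end{lemma}

\begin{proof}
Let $u=\sigma^{r_v}(v)$. In the interior of $\mathcal K_v$ we have
\begin{equation}\label{eq:fe}
f_\bp^{r_v}\circ\psi_{\bp,v}=\psi_{f_\bp,u}\circ P_v.
\end{equation}
By Proposition \ref{prop:crit}(1), the right side is continuous on $\mathcal K_v$. So all cluster sets are finite, and Lemma \ref{lem:cluster} gives the extension. The identities \eqref{eq:conj} and \eqref{eq:fe} persist.

Fix $\bp\in\cC$, and write $f=f_\bp$, $K=K_{\bp,v}$, $\psi=\psi_{\bp,v}$. By \eqref{eq:fe}, $\psi$ maps $K^\circ$ into bounded Fatou components and $\partial K$ into $J(f)$, and it is not constant on any component of $K^\circ$. By Hurwitz's theorem, $\psi$ is holomorphic and injective on $K^\circ$.

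The critical values of $P_v$ lie in $\Dbar$. So $K$ is connected, and it is a finite union of closed Jordan domains touching at finitely many points. Suppose that two points of $\partial K$ have the same image. Join them by an arc $\alpha\subset K$ that meets $\partial K$ in finitely many points and crosses each component of $K^\circ$ at most once. After passing to a subarc, we may assume that $\psi(\alpha)$ is a Jordan curve. It lies in $K(f)$, so its inside $\Omega$ lies in the Fatou set. Hence $\overline\Omega\cap J(f)$ is finite.

Let $D$ be a component of $K^\circ$ crossed by $\alpha$. The open set $\psi(D)$ meets $\Omega$, and $\psi(D\setminus\alpha)$ misses $\psi(\alpha)$. So one of the two components of $D\setminus\alpha$ is mapped into $\Omega$. The adjacent arc of $\partial D$ is then mapped into the finite set $\overline\Omega\cap J(f)$. Thus $\psi$ is constant on this arc, and by the reflection principle it is constant on $D$. This is a contradiction.
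\end{proof}

\subsection{Proof of Theorem \ref{thm:top}}
For $\bp\in\cC$, let $\eta_{\bp,v}:\C\setminus\Dbar\to\C\setminus K_{\bp,v}$ be the conformal map with
$$P_v(\eta_{\bp,v}(t))=t^{\deg P_v},\qquad\eta_{\bp,v}(t)=t+O(1).$$
By Lemma \ref{lem:cluster}, it extends continuously to $\cC\times(\C\setminus\D)$. Consider the loop
$$\gamma_{\bp,v}=\psi_{\bp,v}\circ\eta_{\bp,v}:\partial\D\to J(f_\bp).$$

\emph{This loop depends only on $f_\bp$.} Indeed, let $t$ be a root of unity. By \eqref{eq:fe}, the point $\gamma_{\bp,v}(t)$ is preperiodic. For $\bp\in\cC^\circ$, its preimage under $h_{f_\bp}$ varies continuously in a countable set, so it is constant. Hence $\gamma_{\bp,v}(t)$ is the landing point of a preperiodic external ray whose angle does not depend on $\bp$. By Corollary \ref{cor:rays}, this remains true on $\cC$. The claim follows because the roots of unity are dense.

The image $\psi_{\bp,v}(K_{\bp,v})$ is homeomorphic to $K_{\bp,v}$, so it does not separate the plane. By the maximum principle, it is the union of the loop and its bounded complementary components. Thus it also depends only on $f_\bp$.

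Now suppose that $f_\bp=f_{\bp'}$, and define
$$H_v=\begin{cases}\psi_{\bp',v}^{-1}\circ\psi_{\bp,v}&\text{on }K_{\bp,v},\\[2pt] \eta_{\bp',v}\circ\eta_{\bp,v}^{-1}&\text{on }\C\setminus K_{\bp,v}.\end{cases}$$
Since $\gamma_{\bp,v}=\gamma_{\bp',v}$, the map $H_v$ is continuous. It is holomorphic off the piecewise analytic curve $\partial K_{\bp,v}$, hence entire. Since $H_v(z)=z+O(1)$, it is a translation. For $v\in\Tp$ it is the identity.

By \eqref{eq:conj}, $H_{\sigma(v)}\circ p_v=p'_v\circ H_v$. Both $p_v$ and $p'_v$ are monic and centered. So induction on $r_v$ gives $H_v=\mathrm{id}$ and $p_v=p_v'$ for all $v$. The second identity in \eqref{eq:conj} gives $c_j(\bp)=H_{v_j}(c_j(\bp))=c_j(\bp')$. Thus $\bp=\bp'$.

So $\Phi$ is a homeomorphism from $\cC$ onto $\Hbar$ that maps $\cC^\circ$ onto $\cH$. Lemma \ref{lem:ball} completes the proof.\qed

\section{Continuity of Hausdorff dimension}\label{sec:cont}

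The good boxes of \S\ref{sec:crit} also give the following result.

\begin{proposition}\label{prop:cont}
For $u\in\Tp$, the function $f\mapsto\Hdim(\partial U_{f,u})$ is continuous on $\Hbar$.
\end{proposition}

We fix $f$ and $u$ and return to the notation of \S\ref{sec:crit}, except that $g$ may now be any map in $\Hbar$ near $f$. We write $a\asymp b$ if $a/b$ is bounded above and below by positive constants.

\subsection{Sizes of arcs}
The points of $m^{-k}(1)$, $k\ge1$, divide $\partial\D$ into $\delta^k$ closed arcs \emph{of level $k$}. If $I$ and $L$ have levels $k$ and $l$, let $IL\subset I$ be the arc of level $k+l$ with $m^k(IL)=L$.

\begin{lemma}\label{lem:arcs}
There is a constant $C$ such that, for $g$ near $f$ and all such arcs $I,L$,
$$C^{-1}|I|_g|L|_g\le|IL|_g\le C|I|_g|L|_g^{1/M}.$$
For each closed set $F\subset\partial\D\setminus E$, there is a constant $C_F$ such that, for $g$ near $f$,
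$$|IL|_g\le C_F|I|_g|L|_g\quad\text{whenever }L\subset F.$$
\end{lemma}

\begin{proof}
By continuity we may assume $g\in\cH$. Cover $\partial\D$ by the open bases of finitely many $M$-good boxes, where those meeting $F$ are $1$-good. (For the first assertion take $F=\emptyset$.) Choose $l$ so that any two adjacent arcs of level $l$ lie in a common box.

Suppose that $L$ has level $l$ and lies in the box $Q$. Let $\widetilde Q$ be the lift, of depth equal to the level of $I$, that contains $IL$. Since $|L|_g\asymp1$, the estimate \eqref{eq:dist} gives $|IL|_g\asymp|\widetilde Q|_g$. So neighbors among the $\delta^l$ arcs $IL$ have comparable sizes, and all of them have size comparable to $|I|_g$. Hence $|\widetilde Q|_g\asymp|I|_g$.

Now \eqref{eq:dist} gives both assertions when $L$ has level at least $l$. For lower levels, $|L|_g\asymp1$ and $|IL|_g\asymp|I|_g$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:cont}}
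Let $\Sigma_k(s)=\sum|I|_f^s$, summed over the arcs $I$ of level $k$. The largest $|I|_f$ tends to $0$ as $k\to\infty$. So there is an $s_*\in[0,\infty]$ such that $\Sigma_k(s)$ is unbounded for $s<s_*$ and tends to $0$ for $s>s_*$. We show that $\Hdim(\partial U_g)\to s_*$ as $g\to f$, where $g=f$ is allowed.

\smallskip
{\bf Step 1.} \emph{If $s>s_*$, then $\Hdim(\partial U_g)\le s$ for $g$ near $f$.}

At each level, at most $2\#E$ arcs meet $E$. Choose a level $l$ at which these arcs satisfy $\sum(C|L|_f^{1/M})^s<1/2$. Let $F$ be the union of the other arcs of level $l$. Then choose $k\ge l$ with $C_F^s\Sigma_k(s)<1/2$.

Let $\mathcal L$ consist of the arcs of level $l$ that meet $E$ and the arcs of level $k$ that lie in $F$. This finite family covers $\partial\D$. By Lemma \ref{lem:arcs} and continuity, for $g$ near $f$ we have
$$\sum_{L\in\mathcal L}|IL|_g^s\le|I|_g^s\quad\text{for every }I.$$
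Repeated subdivision by $\mathcal L$ thus gives arbitrarily fine covers of $\partial U_g$ for which the sum of the $s$-th powers of the diameters stays bounded.

\smallskip
{\bf Step 2.} \emph{If $s<s_*$, then $\Hdim(\partial U_g)\ge s$ for $g$ near $f$.}

Fix an arc $L$ of some level $l$, disjoint from $E\cup\{1\}$. It is the base of a $1$-good box. As $I$ runs over the arcs of level $k$, the arcs $LIL\subset L$ are pairwise disjoint, and $m^{l+k}$ maps each onto $L$. By Lemma \ref{lem:emb}, the inverse branches of $m^{l+k}$ induce maps
$$\phi_I:\psi_g(L)\to\psi_g(LIL)\subset\psi_g(L)$$
with disjoint images. For $g\in\cH$, they extend univalently to the domain $D$ of the box. So Koebe's theorem gives
$$|\phi_I(x)-\phi_I(y)|\asymp|LIL|_g\,|x-y|,$$
with constants independent of $I$, $k$ and $g$. By continuity this holds for all $g\in\Hbar$ near $f$. Lemma \ref{lem:arcs} then gives
$$|\phi_I(x)-\phi_I(y)|\ge c|I|_g|x-y|$$
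for a constant $c>0$.

Choose a large $k$ with $c^s\Sigma_k(s)>1$. For $g$ near $f$, the $\phi_I$ are contractions with disjoint images, and $\sum(c|I|_g)^s>1$. Their attractor lies in $\partial U_g$ and has dimension at least $s$, by the standard bound \cite[Proposition 9.7]{Fa}.\qed

\section{The Hausdorff dimension formula}\label{sec:dim}

We regard $W$ as a map on $\Hbar$ by means of $\Phi$, and write $d_j(g)=\Hdim(\partial U_{g,u_j})$. By \eqref{eq:entry}, a map $g\in\Hbar$ has $c_j(g)\in J(g)$ exactly when $|W_j(g)|=1$. Also $\partial\cH=\{\|W\|_\infty=1\}$. Therefore
\begin{equation}\label{eq:s}
s:=\max_{j>\ell}\ \max_{|W_j(g)|=1}d_j(g)=\max_{g\in\partial\cH}\Hdim(\partial A^J(g)),
\end{equation}
where the maxima are attained by Proposition \ref{prop:cont}. Our goal is to prove $\Hdim(\partial\cH)=2n-2+s$.

\subsection{Slicing by complex lines}

\begin{lemma}\label{lem:slice}
Let $X\subset\C^n$ and $a>0$.
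\begin{enumerate}
\item If every line in a nonempty open set of parallel complex lines meets $X$ in dimension at least $a$, then $\Hdim X\ge2n-2+a$.
\item If $X$ is compact, and every complex line with direction in a given nonempty open set meets $X$ in dimension at most $a$, then $\Hdim X\le2n-2+a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts are trivial for $n=1$. Part (1) follows from Eilenberg's inequality \cite[Theorem 7.7]{Mat}. Part (2) is the energy argument of Marstrand and Mattila (compare \cite[Chapter 10]{Mat}), which we give for complex lines.

Write $x=(x',x_n)$. After a linear change of coordinates, the open set contains the directions $(\xi,1)$ with $|\xi|\le1$. Put $\pi_\xi(x)=x'-\xi x_n$. For $x\neq0$, the set of such $\xi$ with $|\pi_\xi(x)|\le\varepsilon$ has volume at most $C(\varepsilon/|x|)^{2n-2}$.

Suppose that $\Hdim X>2n-2+b$ with $b>a$. By Frostman's lemma, $X$ carries a probability measure $\mu$ of finite $(2n-2+b)$-energy. By Fubini's theorem, for each small $\varepsilon$ there is a $\xi$ with
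$$\iint_{|\pi_\xi(x-y)|\le\varepsilon}|x-y|^{-b}\,d\mu(x)\,d\mu(y)\le C\varepsilon^{2n-2}.$$
Divide $\pi_\xi(X)$ into at most $C\varepsilon^{2-2n}$ Borel sets of diameter at most $\varepsilon$. Let $\mu_i$ be the restrictions of $\mu$ to their preimages. The $b$-energies of the $\mu_i$ have sum at most $C\varepsilon^{2n-2}$. By the Cauchy--Schwarz inequality, $\sum\|\mu_i\|^2\ge\varepsilon^{2n-2}/C$. So some probability measure $\mu_i/\|\mu_i\|$ has $b$-energy at most $C^2$.

A weak limit as $\varepsilon\to0$ has finite $b$-energy. It is supported on the intersection of $X$ with a line of direction $(\xi,1)$, $|\xi|\le1$. That intersection has dimension at least $b$, a contradiction.
\end{proof}

\subsection{Transfer on a line}
The next lemma is essentially Shishikura's argument in \cite[\S3]{Sh}.

\begin{lemma}\label{lem:local}
Let $h_\lambda$ be a holomorphic motion of $\C$ over $(\D,0)$, and let $y:\D\to\C$ be holomorphic. Suppose that $\Theta(\lambda)=h_\lambda^{-1}(y(\lambda))$ is not constant. Then there is a $k\ge1$ with the following property. For every $K>1$, near $0$ we have $\Theta=\Theta(0)+\phi^k$, where $\phi$ is a $K$-quasiconformal homeomorphism fixing $0$.
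\end{lemma}

\begin{proof}
After translations, $\Theta(0)=0$ and $h_\lambda(0)=0$ for all $\lambda$. Then $y(0)=0$ and $y\not\equiv0$. In a suitable local parameter, $y(\lambda)=\lambda^k$ for $|\lambda|\le r$. Lift the motion by $\tilde h_\lambda(z)^k=h_\lambda(z^k)$ and $\tilde h_0=\mathrm{id}$.

Fix $0<\varepsilon<1$. For $z$ in a small disk about $0$, we have $|\tilde h_\lambda(z)|<\varepsilon r$ whenever $|\lambda|\le r$. By Rouch\'e's theorem, for $|t|<1/\varepsilon$ the equation $\lambda=\tilde h_{t\lambda}(z)$ has exactly one solution $\lambda_t(z)$ with $|\lambda|<\varepsilon r$. This solution is holomorphic in $t$ and injective in $z$, and $\lambda_0(z)=z$. So it is a holomorphic motion, and $\lambda_1$ is $\frac{1+\varepsilon}{1-\varepsilon}$-quasiconformal. Since $\Theta(\lambda_1(z))=z^k$, we take $\phi=\lambda_1^{-1}$.
\end{proof}

Let $f\in\partial\cH$ be generic in $\cF$, and let $\cN$ be given by Lemma \ref{lem:motion}. We identify $\cN$ with a round ball in $\C^n$, and put
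$$X_j=\{g\in\cN;\ y_j(g)\in\partial U_{g,u_j}\},\qquad X_j^+=\{g\in\cN;\ y_j(g)\in U_{g,u_j}\}.$$
Then $\cH\cap\cN\subset X_j^+$, and $\Hbar\cap\cN\subset X_j\cup X_j^+$. The \emph{local dimension} of a set at a point is the limit of the dimensions of its intersections with shrinking balls about that point.

\begin{lemma}\label{lem:line}
Let $\Delta$ be the intersection of $\cN$ with a complex line, and suppose that $\Delta$ meets $\cH$. For $g\in X_j\cap\Delta$:
\begin{enumerate}
\item the local dimension of $X_j\cap\Delta$ at $g$ is $d_j(g)$;
\item $g$ is a limit of points of $\Delta\setminus(X_j\cup X_j^+)$;
\item except for countably many $g$, there is a neighborhood $O\subset\Delta$ of $g$ such that $X_j^+\cap O$ is connected and its closure contains $X_j\cap O$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U=U_{g,u_j}$. By Lemmas \ref{lem:emb} and \ref{lem:motion}, it is a Jordan domain. Every subarc of $\partial U$ is mapped onto $\partial U$ by an iterate of $g$, so it has dimension $d_j(g)$.

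Base the motion of $\overline U$ over the disk $\Delta$ at $g$, and extend it to $\C$. Define $\Theta$ as in Lemma \ref{lem:local}, with $y=y_j$. Then
$$X_j\cap\Delta=\Theta^{-1}(\partial U),\qquad X_j^+\cap\Delta=\Theta^{-1}(U).$$
Both sets are nonempty, so $\Theta$ is not constant and Lemma \ref{lem:local} applies.

A $K$-quasiconformal map and its inverse are locally $1/K$-H\"older, so they change dimensions by a factor of at most $K$. Letting $K\to1$ gives (1). Since $\Theta$ is open near $g$, we get (2). Finally, $\Theta$ is a local homeomorphism at all points near $g$ other than $g$ itself. At such points of $X_j$, the conclusion of (3) follows from the Schoenflies theorem. So the exceptional points form a discrete set.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dim}}
The nongeneric points of $\cF$ lie in countably many proper subvarieties. So they form a set of Hausdorff dimension at most $2n-2$.

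\smallskip
{\bf Upper bound.} Let $f\in\partial\cH$ be generic. Since $\cH\cap\cN$ is open and nonempty, there are a closed ball $\mathcal B\subset\cN$ about $f$ and an open set of directions with this property: every line that meets $\mathcal B$ and has one of these directions also meets $\cH\cap\cN$.

On such a line, $\partial\cH\cap\Delta$ is the union of the sets $\Hbar\cap X_j\cap\Delta$. At a point $g$ of the $j$-th set we have $|W_j(g)|=1$. So by Lemma \ref{lem:line}(1), the local dimension of that set at $g$ is at most $d_j(g)\le s$. Hence $\Hdim(\partial\cH\cap\Delta)\le s$, and Lemma \ref{lem:slice}(2) gives
$$\Hdim(\partial\cH\cap\mathcal B)\le2n-2+s.$$
Countably many such balls cover the generic points of $\partial\cH$. Thus $\Hdim(\partial\cH)\le2n-2+s$.

\smallskip
{\bf Lower bound.} Let $j$ and $f_*$ attain the maximum in \eqref{eq:s}, and let $0<\varepsilon<1$. Consider the open subset of $\partial\cH$ defined by
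\begin{equation}\label{eq:face}
d_j>s-\varepsilon,\qquad|W_i|<1\text{ for all }i\ne j.
\end{equation}
It is nonempty. Indeed, $W$ is open on the model space, so we can move $f_*$ slightly, keeping $W_j$ fixed and decreasing the other $|W_i|$ below $1$; and $d_j$ is continuous. By Theorem \ref{thm:top}, this open set has topological dimension $2n-1$. So its Hausdorff dimension is at least $2n-1$ \cite[Theorem VII 2]{HW}, and it contains a generic map $f$.

Shrink the ball $\cN$ about $f$ so that \eqref{eq:face} holds on $\cN\cap\Hbar$, and so that $X_i^+=\cN$ for $i\ne j$. Then every map in $X_j^+$ is hyperbolic, and $\partial\cH\cap\cN\subset X_j$. By Lemma \ref{lem:line}(2), applied to a line through $f$ and a point of $\cH\cap\cN$, the set $\cN\setminus\Hbar$ is nonempty. So there is an open set of parallel lines that meet both $\cN\cap\cH$ and $\cN\setminus\Hbar$.

For any of these lines, the boundary of $\cH\cap\Delta$ relative to $\Delta$ separates the disk $\Delta$. So it is uncountable, and it contains a point $g$ as in Lemma \ref{lem:line}(3). The connected set $X_j^+\cap O$ consists of hyperbolic maps and meets $\cH$. Hence it lies in $\cH$, and therefore $X_j\cap O\subset\partial\cH$. By Lemma \ref{lem:line}(1),
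$$\Hdim(\partial\cH\cap\Delta)\ge d_j(g)>s-\varepsilon.$$
Lemma \ref{lem:slice}(1) gives $\Hdim(\partial\cH)\ge2n-2+s-\varepsilon$. Letting $\varepsilon\to0$ completes the proof.\qed

\begin{thebibliography}{GWW}

\bibitem[BR]{BR} L. Bers and H. L. Royden, \emph{Holomorphic families of injections}, Acta Math. 157 (1986), 259--286.

\bibitem[CWY]{CWY} J. Cao, X. Wang and Y. Yin, \emph{Boundaries of capture hyperbolic components}, arXiv:2206.07462.

\bibitem[CJY]{CJY} L. Carleson, P. Jones and J.-C. Yoccoz, \emph{Julia and John}, Bol. Soc. Brasil. Mat. 25 (1994), 1--30.

\bibitem[Ch]{Ch} E. M. Chirka, \emph{Complex analytic sets}, Kluwer, 1989.

\bibitem[DH]{DH} A. Douady and J. H. Hubbard, \emph{\'Etude dynamique des polyn\^omes complexes}, Publ. Math. Orsay, 1984--1985.

\bibitem[Fa]{Fa} K. Falconer, \emph{Fractal geometry}, 2nd ed., Wiley, 2003.

\bibitem[GP]{GP} N. Gao and W. Peng, \emph{Local connectivity and rigidity of complex polynomials}, arXiv:2612.49748.

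\bibitem[GWW]{GWW} Y. Gao, X. Wang and Y. Wang, \emph{Boundaries of the bounded hyperbolic components of polynomials}, arXiv:2504.16496.

\bibitem[GM]{GM} L. Goldberg and J. Milnor, \emph{Fixed points of polynomial maps. Part II. Fixed point portraits}, Ann. Sci. \'Ecole Norm. Sup. 26 (1993), 51--98.

\bibitem[HW]{HW} W. Hurewicz and H. Wallman, \emph{Dimension theory}, Princeton Univ. Press, 1941.

\bibitem[Man]{Man} R. Ma\~n\'e, \emph{On a theorem of Fatou}, Bol. Soc. Brasil. Mat. 24 (1993), 1--11.

\bibitem[MSS]{MSS} R. Ma\~n\'e, P. Sad and D. Sullivan, \emph{On the dynamics of rational maps}, Ann. Sci. \'Ecole Norm. Sup. 16 (1983), 193--217.

\bibitem[Mat]{Mat} P. Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge Univ. Press, 1995.

\bibitem[McM]{McM} C. McMullen, \emph{The Mandelbrot set is universal}, in: The Mandelbrot set, theme and variations, Cambridge Univ. Press, 2000, 1--17.

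\bibitem[McS]{McS} C. McMullen and D. Sullivan, \emph{Quasiconformal homeomorphisms and dynamics III}, Adv. Math. 135 (1998), 351--395.

\bibitem[M1]{M1} J. Milnor, \emph{Dynamics in one complex variable}, 3rd ed., Princeton Univ. Press, 2006.

\bibitem[M2]{M2} J. Milnor, \emph{Hyperbolic components}, with an appendix by A. Poirier, Contemp. Math. 573 (2012), 183--232.

\bibitem[M3]{M3} J. Milnor, \emph{Hyperbolic component boundaries}, lecture slides, Gyeongju, 2014.

\bibitem[Ro]{Ro} P. Roesch, \emph{Hyperbolic components of polynomials with a fixed critical point of maximal order}, Ann. Sci. \'Ecole Norm. Sup. 40 (2007), 901--949.

\bibitem[RY]{RY} P. Roesch and Y. Yin, \emph{The boundary of bounded polynomial Fatou components}, C. R. Math. Acad. Sci. Paris 346 (2008), 877--880.

\bibitem[Sh]{Sh} M. Shishikura, \emph{The Hausdorff dimension of the boundary of the Mandelbrot set and Julia sets}, Ann. of Math. 147 (1998), 225--267.

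\bibitem[Sl]{Sl} Z. S{\l}odkowski, \emph{Holomorphic motions and polynomial hulls}, Proc. Amer. Math. Soc. 111 (1991), 347--355.

\bibitem[vS]{vS} S. van Strien, \emph{Misiurewicz maps unfold generically (even if they are critically non-finite)}, Fund. Math. 163 (2000), 39--54.

\bibitem[Tan]{Tan} Tan Lei, \emph{Hausdorff dimension of subsets of the parameter space for families of rational maps}, Nonlinearity 11 (1998), 233--246.

\bibitem[Ur]{Ur} M. Urba\'nski, \emph{Rational functions with no recurrent critical points}, Ergodic Theory Dynam. Systems 14 (1994), 391--414.

\bibitem[Wa]{Wa} X. Wang, \emph{Hyperbolic components and cubic polynomials}, Adv. Math. 379 (2021); arXiv:1710.03955.

\end{thebibliography}

\end{document}
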